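\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\loc}{\mathrm{loc}}

\title[Unique continuation for $\bar\partial$ via three circles]
{Unique continuation for $\bar\partial$ with $L^{2n}$ potentials via a three-circle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Shao, Shi and Wu. On a domain $\Omega\subset\C^n$, a solution $u\in W^{1,2}_{\loc}(\Omega;\C^N)$ of
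\[
|\bar\partial u|\le V|u|,\qquad V\in L^{2n}_{\loc}(\Omega),
\]
that is $L^2$-flat at one point must be zero. The proof rests on a three-circle inequality, obtained by integrating an ordinary differential inequality for each Fourier coefficient. It uses no Carleman estimate, no fractional or singular integrals, and no earlier unique continuation theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A holomorphic function on a domain cannot vanish to infinite order at a point unless it is zero. The theory of unique continuation asks how much of this rigidity survives when an elliptic equation is perturbed by a rough lower order term. Since the work of Carleman \cite{C}, the usual tool has been a family of weighted integral inequalities. For scale-invariant potentials, as in Jerison--Kenig \cite{JK}, these inequalities come from harmonic analysis. We show that for $\bar\partial$ the scale-invariant case needs only Fourier series.

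Let $\Omega\subset\C^n$ be a domain and let $V\ge0$ be measurable. We consider maps $u:\Omega\to\C^N$ with
\begin{equation}\label{eq:main}
|\bar\partial u|\le V|u|\quad\text{a.e. on }\Omega,
\end{equation}
where $|\bar\partial u|^2=\sum_j|\partial u/\partial\bar z_j|^2$. Writing $\lambda$ for Lebesgue measure, we call $u$ \emph{$L^2$-flat} at $z_0$ if
\begin{equation}\label{eq:flat}
\lim_{r\to0}r^{-M}\int_{B(z_0,r)}|u|^2\,d\lambda=0\quad\text{for all }M\ge0.
\end{equation}
\emph{Strong} unique continuation means that a solution which is flat at some point is zero almost everywhere. \emph{Weak} unique continuation draws the same conclusion from vanishing on a nonempty open set.

Bounded potentials were treated by Bell and Lempert \cite{BL}. For $V\in L^2_{\loc}$, Pan and Zhang \cite{PZ1} proved the strong property when $n=1$ and the weak property for all $n$, using a weighted Hardy--Littlewood--Sobolev inequality. Tang and He \cite{TH} recently simplified and extended the planar result by means of Calder\'on--Zygmund theory.

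For $n\ge2$, Pan and Zhang \cite{PZ2,PZ3} restricted $u$ to the complex lines through the flat point. They obtained the strong property for $V\in L^q_{\loc}$ with $q>2n$; see also Shi \cite{Shi}. For more regular solutions they reached $q=2n$ when $N=1$ or $n=2$. The critical case was settled in general by Shao, Shi and Wu \cite{SSW}, and it is their theorem that we reprove.

\begin{theorem}[\cite{SSW}]\label{thm:main}
Let $n,N\ge1$, let $\Omega\subset\C^n$ be a domain with $0\in\Omega$, and let $0\le V\in L^{2n}_{\loc}(\Omega)$. Every solution $u\in W^{1,2}_{\loc}(\Omega;\C^N)$ of \eqref{eq:main} that is $L^2$-flat at $0$ vanishes almost everywhere on $\Omega$.
\end{theorem}

No smaller exponent will do (Example~\ref{ex:sharp}). To our knowledge, the argument in \cite{SSW} is the only earlier one that covers all $n$ and $N$. It derives a planar Carleman estimate from the Stein--Weiss theorem \cite{SW} and applies it, with inner and outer cutoffs, to the compensated slices $w^{n-1}u(w\zeta)$. Hardy's inequality gives the regularity of these slices, and the Borel--Cantelli lemma gives their flatness. The weak unique continuation theorem of \cite{PZ1} is then invoked twice. We need none of these steps.

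We keep the complex lines, but use the coordinate $w=e^{t+i\theta}$ on them. A punctured disc becomes the half-cylinder $\Sigma=(-\infty,0)\times\T$, where $\T=\R/2\pi\Z$, and the potential becomes a function in $L^{2n}(\Sigma)$, with no weight. Theorem~\ref{thm:main} is thereby reduced to the following statement, in which $\|v(t)\|$ is the norm of $v(t,\cdot)$ in $L^2(\T;\C^N)$.

\begin{theorem}\label{thm:cyl}
Let $2\le p<\infty$ and $0\le U\in L^p(\Sigma)$. Suppose that $v\in W^{1,2}((a,0)\times\T;\C^N)$ for every $a<0$, that
\begin{equation}\label{eq:cyl}
|\partial_tv+i\partial_\theta v|\le U|v|\quad\text{a.e.},
\end{equation}
and that
\begin{equation}\label{eq:decay}
\int_{-\infty}^0e^{-mt}\|v(t)\|^2\,dt<\infty\quad\text{for }m=1,2,\dots.
\end{equation}
Then $v=0$ almost everywhere on $\Sigma$.
\end{theorem}

The proof bounds the \emph{maximum} of $e^{-\tau t}\|v(t)\|$ on an interval by its two endpoint values, for every half-integer $\tau$ and every small $U$ (Proposition~\ref{prop:three}). With this choice of norm, the potential enters only through the Cauchy--Schwarz inequality on each circle, and all $p\ge2$ are treated alike. Since the estimate has boundary terms, it needs no cutoffs. It can also be applied on consecutive intervals, so it propagates the vanishing as well.

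Several ingredients are old. Placing an exponential weight in a gap of the spectrum goes back to Lax \cite{Lax}; see also Cohen--Lees \cite{CL} and Agmon--Nirenberg \cite{AN} on differential inequalities in Hilbert space. The same gap accounts for the threshold $1/4$ in the results of \cite{PZ2} on potentials $C/|z|$. Our perturbation is in general unbounded on $L^2(\T)$. We compensate by using that the functions $e^{ik\theta}$ are uniformly bounded, as Davey and Zhu \cite{DZ} do in their planar Carleman estimates. The resulting sum over $k$ is handled by a variant of Hilbert's inequality \cite[Chapter~IX]{HLP}. The contribution of this note is to combine these ideas into Proposition~\ref{prop:three} and to observe that this suffices for the critical theorem.

Section~\ref{sec:cyl} contains the three-circle inequality and the proof of Theorem~\ref{thm:cyl}. In Section~\ref{sec:main} we restrict to complex lines and deduce Theorem~\ref{thm:main}.

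\section{Strong unique continuation on the half-cylinder}\label{sec:cyl}

In this section $2\le p<\infty$. The circle $\T$ always carries the probability measure $d\theta/2\pi$. If $v\in W^{1,2}((a,b)\times\T;\C^N)$, then $t\mapsto v(t,\cdot)$ has an absolutely continuous representative $[a,b]\to L^2(\T;\C^N)$, with derivative $\partial_tv$. We always use this representative.

\subsection{The three-circle inequality}

For $p=2$ the next lemma is a classical consequence of Hilbert's inequality. The usual proof gives the other exponents too.

\begin{lemma}\label{lem:hilbert}
For every measurable $h\ge0$ on $(0,\infty)$,
\[
\sum_{j=0}^\infty\Bigl(\int_0^\infty e^{-(j+\frac12)s}h(s)\,ds\Bigr)^2\le16\,\|h\|_{L^p}^2 .
\]
\end{lemma}

\begin{proof}
The function
\[
\omega(s)=\sum_{j=0}^\infty s\,e^{-(j+\frac12)s}=\frac{s/2}{\sinh(s/2)}
\]
is decreasing and at most $1$, and $\int_0^\infty\omega=\sum_j(j+\frac12)^{-2}=\pi^2/2$. Expand the squares in the lemma, and use $2h(s)h(t)\le\sqrt{s/t}\,h(s)^2+\sqrt{t/s}\,h(t)^2$ together with the symmetry in $s$ and $t$. The sum becomes
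\[
\int_0^\infty\!\!\int_0^\infty\frac{\omega(s+t)}{s+t}\,h(s)h(t)\,dt\,ds
\le\int_0^\infty\omega(s)h(s)^2\int_0^\infty\frac{\sqrt{s/t}}{s+t}\,dt\,ds
=\pi\int_0^\infty\omega h^2 .
\]
By H\"older's inequality, $\int\omega h^2\le(\int\omega)^{1-2/p}(\int\omega h^p)^{2/p}\le\frac{\pi^2}{2}\|h\|_{L^p}^2$. Finally, $\pi^3/2<16$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $-\infty<a<b<\infty$, and let $v\in W^{1,2}((a,b)\times\T;\C^N)$ satisfy \eqref{eq:cyl} with $\|U\|_{L^p((a,b)\times\T)}\le\frac1{16}$. For $\tau\in\Z+\frac12$, put $H(t)=e^{-\tau t}\|v(t)\|$. Then
\begin{equation}\label{eq:three}
\max_{[a,b]}H\le2H(a)+2H(b).
\end{equation}
\end{proposition}

\begin{proof}
Let $K=\max_{[a,b]}H$, which is finite because $H$ is continuous. Let $A(t)=\|U(t,\cdot)\|_{L^2(\T)}$ on $(a,b)$, and $A=0$ elsewhere. Since $p\ge2$, we have $\|A\|_{L^p(\R)}\le\frac1{16}$.

For $k\in\Z$, the coefficient
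\[
c_k(t)=e^{-\tau t}\int_\T v(t,\theta)e^{-ik\theta}\,\frac{d\theta}{2\pi}
\]
is absolutely continuous, and $\sum_k|c_k(t)|^2=H(t)^2$ by Parseval's identity. The $k$th Fourier coefficient of $e^{-\tau t}(\partial_tv+i\partial_\theta v)$ is $c_k'-(k-\tau)c_k$. Hence \eqref{eq:cyl} and the Cauchy--Schwarz inequality give, for almost every $t$,
\[
|c_k'(t)-(k-\tau)c_k(t)|\le e^{-\tau t}\int_\T U|v|\,\frac{d\theta}{2\pi}\le KA(t).
\]
Multiply by $e^{-(k-\tau)t}$. Integrate over $[t,b]$ if $k>\tau$, and over $[a,t]$ if $k<\tau$. For every $t\in[a,b]$ this yields
\begin{align*}
|c_k(t)|&\le|c_k(b)|+K\int_0^\infty e^{-|k-\tau|s}A(t+s)\,ds &&(k>\tau),\\
|c_k(t)|&\le|c_k(a)|+K\int_0^\infty e^{-|k-\tau|s}A(t-s)\,ds &&(k<\tau).
\end{align*}
In each line $|k-\tau|$ runs through $\frac12,\frac32,\frac52,\dots$. By the triangle inequality in $\ell^2$ and Lemma~\ref{lem:hilbert},
\[
\Bigl(\sum_{k>\tau}|c_k(t)|^2\Bigr)^{1/2}\le H(b)+\frac K4,\qquad
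\Bigl(\sum_{k<\tau}|c_k(t)|^2\Bigr)^{1/2}\le H(a)+\frac K4 .
\]
Adding these, we get $H(t)\le H(a)+H(b)+K/2$. Taking the maximum over $t$ proves \eqref{eq:three}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyl}}

\begin{proof}
Since $U\in L^p(\Sigma)$, there are points $-\infty=t_0<t_1<\dots<t_J=0$ such that $\|U\|_{L^p((t_{j-1},t_j)\times\T)}\le\frac1{16}$ for each $j$. We show by induction on $j$ that $v(t)=0$ for $t_{j-1}<t\le t_j$.

Let $\tau>0$ be a half-integer and let $H(t)=e^{-\tau t}\|v(t)\|$. We claim that
\begin{equation}\label{eq:schwarz}
\|v(t)\|\le2e^{-\tau(t_j-t)}\|v(t_j)\|\qquad(t_{j-1}<t<t_j).
\end{equation}
If $j=1$, then \eqref{eq:decay} with $m=2\tau$ gives a sequence $a\to-\infty$ along which $H(a)\to0$. Apply \eqref{eq:three} on $[a,t_1]$ and pass to the limit. If $j>1$, then $H(t_{j-1})=0$ by the induction hypothesis, and we apply \eqref{eq:three} on $[t_{j-1},t_j]$. This proves the claim.

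Letting $\tau\to\infty$ in \eqref{eq:schwarz} gives $v(t)=0$ for $t_{j-1}<t<t_j$. By continuity, $v(t_j)=0$ as well.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $B$ be the unit ball of $\C^n$, and let $\sigma$ be surface measure on the unit sphere $S$. By polar coordinates and the invariance of $\sigma$ under $\zeta\mapsto e^{i\theta}\zeta$, every Borel function $G\ge0$ satisfies
\begin{equation}\label{eq:polar}
\int_BG\,d\lambda=\int_S\Bigl(\int_\Sigma G(e^{t+i\theta}\zeta)\,e^{2nt}\,dt\,\frac{d\theta}{2\pi}\Bigr)d\sigma(\zeta).
\end{equation}
In particular, if $G$ is integrable on $B$, the inner integral is finite for almost every $\zeta$.

The following lemma is a form of the slicing in \cite{PZ2,PZ3,SSW}. It is easier than the versions there, because Theorem~\ref{thm:cyl} asks for no Sobolev regularity across the origin. We fix Borel representatives of $u$, $\nabla u$ and $V$ for which \eqref{eq:main} holds at every point.

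\begin{lemma}\label{lem:slice}
Let $u$ and $V$ be as in Theorem~\ref{thm:main}, and assume that $\overline B\subset\Omega$. For almost every $\zeta\in S$, the functions
\[
v_\zeta(t,\theta)=u(e^{t+i\theta}\zeta),\qquad U_\zeta(t,\theta)=2e^tV(e^{t+i\theta}\zeta)
\]
satisfy the hypotheses of Theorem~\ref{thm:cyl} with $p=2n$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:polar} to countably many integrable functions $G$. The choice $G=(2V)^{2n}$ gives $U_\zeta\in L^{2n}(\Sigma)$ for almost every $\zeta$.

Next take $G=|z|^{-m-2n}|u|^2$ for $m=1,2,\dots$. By \eqref{eq:flat} with $M=m+2n+1$, its integral over the shell $2^{-j-1}\le|z|<2^{-j}$ is $O(2^{-j})$. So $G$ is integrable on $B$, and $v_\zeta$ satisfies \eqref{eq:decay} for almost every $\zeta$.

Finally, choose $u_l\in C^\infty(\overline B;\C^N)$ with $\sum_l\|u_l-u\|_{W^{1,2}(B)}^2<\infty$, and take
\[
G=\sum_l\bigl(|u_l-u|^2+|\nabla u_l-\nabla u|^2\bigr).
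\]
For almost every $\zeta$, the compositions of $u_l$ and $\nabla u_l$ with $(t,\theta)\mapsto e^{t+i\theta}\zeta$ then converge to those of $u$ and $\nabla u$ in $L^2((a,0)\times\T)$, for all $a<0$. Thus $v_\zeta\in W^{1,2}((a,0)\times\T;\C^N)$, and the chain rule passes to the limit. With $z=e^{t+i\theta}\zeta$ it gives, almost everywhere on $\Sigma$,
\[
|\partial_tv_\zeta+i\partial_\theta v_\zeta|
=2\Bigl|\sum_{j=1}^n\bar z_j\frac{\partial u}{\partial\bar z_j}(z)\Bigr|
\le2|z|\,|\bar\partial u(z)|\le U_\zeta|v_\zeta| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: If $u$ is flat at $z_0$ and $\overline{B(z_0,R)}\subset\Omega$, then $u=0$ a.e. on $B(z_0,R)$.}
Replacing $u$ and $V$ by $u(z_0+Rz)$ and $RV(z_0+Rz)$, we may assume that the ball is $B$. Lemma~\ref{lem:slice} and Theorem~\ref{thm:cyl} give $v_\zeta=0$ a.e. for almost every $\zeta$. Now use \eqref{eq:polar} with $G=|u|^2$.

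\emph{Step 2: Connectedness.}
Let $Z$ be the set of points of $\Omega$ near which $u=0$ a.e. This set is open, and it contains $0$ by Step~1. Given $z\in\Omega\cap\overline Z$, choose $r>0$ with $\overline{B(z,3r)}\subset\Omega$ and a point $z_0\in Z\cap B(z,r)$. Since $u$ is flat at $z_0$, Step~1 shows that $u=0$ a.e. on $B(z_0,2r)$, which contains $z$. So $Z$ is also closed in $\Omega$, and therefore $Z=\Omega$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:cyl} allows any $p\in[2,\infty)$. Consequently, Step~1 on $B$ needs only
\[
\int_B(|z|V)^p\,|z|^{-2n}\,d\lambda<\infty\quad\text{for some }p\in[2,\infty).
\]
Two results used in the earlier proof follow at once.

First, if $u$ vanishes near the centre of the ball, we may set $V=0$ there, and then $V\in L^2(B)$ suffices with $p=2$. Step~2 now gives the weak unique continuation theorem \cite[Theorem~1.3]{PZ1}.

Second, in the plane the condition holds with $p=2\nu$ for $V=|z|^{-(\nu-1)/\nu}W$, where $\nu\ge1$ and $W\in L^{2\nu}(B)$. Together with weak unique continuation on $\Omega\setminus\{0\}$, this gives \cite[Theorem~2]{SSW}.
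\end{remark}

We close by recalling the standard example \cite{PZ2,SSW} which shows that the exponent $2n$ cannot be lowered.

\begin{example}\label{ex:sharp}
For $\beta>0$, the function $u=\exp(-|z|^{-\beta})$ extends smoothly to $\C^n$, is flat at $0$, and satisfies \eqref{eq:main} with $V=\frac\beta2|z|^{-\beta-1}$. Given $0<q<2n$, this potential lies in $L^q_{\loc}$ once $\beta$ is small enough. On the half-cylinder it becomes $U_\zeta=\beta e^{-\beta t}$, which belongs to no $L^p(\Sigma)$.
\end{example}

\end{document}
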